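\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}
\newtheorem{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Tuza's conjecture holds with congestion eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau(G)$ be the least number of edges whose deletion makes a graph $G$ triangle-free. Tuza's conjecture asks for $\tau(G)/2$ edge-disjoint triangles in $G$. We prove that every graph has $4\tau(G)$ triangles, with repetition allowed, that use each edge at most eight times. Thus the conjecture holds, with its sharp constant, for packings whose weights are multiples of $1/8$. More generally, we prove the weighted form of the conjecture, due to Chapuy, DeVos, McDonald, Mohar and Scheide, whenever all weights are even and at least $8$. It follows that Tuza's conjecture itself holds for the $64$-fold blowup of every graph. The proofs use Brouwer's fixed point theorem.
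\end{abstract}

\maketitle

\section{Introduction}

A set of edges of a graph $G$ is a {\em triangle cover} if it contains an edge of every triangle. We write $\tau(G)$ for the least size of a triangle cover and $\nu(G)$ for the largest number of pairwise edge-disjoint triangles. The edges of a maximal family of edge-disjoint triangles form a cover, so $\tau(G)\le3\nu(G)$. In 1981 Tuza proposed that the factor $3$ can be lowered to $2$ (see~\cite{tuza}).

\begin{conj}[Tuza's Conjecture]\label{conj:tuza}
Every graph $G$ satisfies $\tau(G)\le2\nu(G)$.
\end{conj}

Equality holds for $K_4$ and $K_5$, and it holds asymptotically for some dense graphs constructed by Baron and Kahn~\cite{BK}. For general graphs, Haxell's constant $66/23$~\cite{haxell} was recently lowered to $63/22$ by Yi~\cite{Yi}, to $165/59$ by Wang~\cite{Wang} and to $8/3$ by Vuong~\cite{Vuong}.

The constant $2$ has been reached for all graphs only after relaxing one side of the inequality. Krivelevich~\cite{krivelevich} proved that $\tau^*(G)\le2\nu(G)$ and $\tau(G)\le2\nu^*(G)$, where the stars denote the linear programming relaxations. One can measure how far these results are from Conjecture~\ref{conj:tuza} by the denominators that they need. On the covering side this was settled by Chalermsook, Khuller, Sukprasert and Uniyal~\cite{CKSU}: for every $k\ge2$, the first inequality holds with a fractional cover whose values are multiples of $1/k$. On the packing side, as far as we know, no denominator independent of $G$ was known to suffice.

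Turning a fractional packing into an integral one is also the central step in recent work on random graphs. The conjecture holds with high probability in the Erd\H{o}s--R\'enyi models~\cite{BCD,KP}. Bennett, Cushman, Dudek and P\'erez-Gim\'enez~\cite{BCDP} proved it for $d$-dimensional random geometric graphs, for all small radii outside a window of order $n^{-1/d}$. Above that window they build a fractional packing in a blowup of an auxiliary graph and round it with a theorem of Kahn~\cite{K96}. The rounding loses a small proportion of the packing, which is harmless there because $\tau/\nu^*$ is at most about $3/2$. In a general graph $\tau/\nu^*$ can be arbitrarily close to $2$, and no fixed proportion can be spared.

In this paper we show that the denominator $8$ suffices for every graph, with no loss in the constant. Let $\nu_k(G)$ be the largest size of a multiset of triangles of $G$ that uses each edge at most $k$ times. We call $k$ the {\em congestion}. (The subscript has a different meaning in~\cite{BCDP}.) Note that $\nu(G)\le\nu_k(G)/k\le\nu^*(G)$.

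\begin{thm}\label{thm:eight}
Every graph $G$ satisfies
\[
\tau(G)\le 2\cdot\frac{\nu_8(G)}{8}.
\]
\end{thm}

This is a special case of a result about multigraphs. Let $w$ assign a positive integer to each edge of $G$. Let $\tau_w(G)$ be the least total weight of a triangle cover, and let $\nu_w(G)$ be the largest size of a multiset of triangles that uses each edge $e$ at most $w_e$ times. These are the covering and packing numbers of the multigraph in which $e$ has multiplicity $w_e$. Chapuy, DeVos, McDonald, Mohar and Scheide~\cite{CDMMS} proposed the weighted form $\tau_w(G)\le2\nu_w(G)$ of Conjecture~\ref{conj:tuza}, and extended Krivelevich's inequalities to this setting.

\begin{thm}\label{thm:weighted}
If every weight $w_e$ is even and at least $8$, then $\tau_w(G)\le2\nu_w(G)$.
\end{thm}

Theorem~\ref{thm:eight} is the case $w\equiv8$. It has a consequence for edge-disjoint triangles in simple graphs. The {\em blowup} $G[p]$ is obtained by replacing each vertex of $G$ with an independent set of size $p$ and each edge with a complete bipartite graph.

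\begin{cor}\label{cor:blowup}
For every graph $G$ and every multiple $p$ of $64$, we have $\tau(G[p])\le2\nu(G[p])$.
\end{cor}

For fixed $G$ and $p\to\infty$, an asymptotic form of this follows from~\cite{krivelevich} and the theorem of Haxell and R\"odl~\cite{HR}. In Corollary~\ref{cor:blowup} there is no error term and $p$ does not depend on $G$.

We will derive Theorem~\ref{thm:weighted} from a statement about an arbitrary {\em $3$-graph}, that is, a family $\cH$ of $3$-element subsets ({\em triples}) of a finite set $V$. The triangles of $G$ form a $3$-graph on $V=E(G)$, and the parameters above are defined for $3$-graphs in the same way. For $X\subseteq V$, let $N(X)$ be the union of all triples that are disjoint from $X$. For a vector $k=(k_v)_{v\in V}$ we write $k(X)=\sum_{v\in X}k_v$.

\begin{thm}\label{thm:hyper}
For every $3$-graph $\cH$ on $V$ and every vector $k=(k_v)_{v\in V}$ of positive integers,
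\[
\nu_{2k}(\cH)\ \ge\ \min_{X\subseteq V}\Big(k(X)+\frac23\sum_{v\in N(X)}(k_v-1)\Big).
\]
\end{thm}

The idea is to reduce the problem to matchings in graphs, where half-integral rounding costs nothing. Suppose that each triple in use is assigned its own unit of capacity at one of its three elements. Then only the other two elements impose constraints, and the triple behaves like an edge of a graph. The difficulty is to decide how many units each element should give away in this manner, and to which triples. We make all these decisions at once with a fixed point argument.

Such arguments have a long history in the study of rainbow matchings. The closest ones that we know are the colorful KKMS theorem of Shih and Lee~\cite{SL}, the topological Hall theorem of Aharoni and Haxell~\cite{AH} together with Aharoni's proof of Ryser's conjecture for tripartite $3$-graphs~\cite{A01}, and the theorem of Aharoni, Holzman and Jiang on rainbow fractional matchings~\cite{AHJ}; see also~\cite{ABBSZ}. In those results the colors are given in advance. Here every element may serve both as a color and as a vertex to be matched, and the fixed point determines how its capacity is divided.

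When the two roles are given in advance, our method needs only congestion $2$.

\begin{thm}\label{thm:red}
Color the edges of a graph red and blue, and let $\cF$ be any family of triangles with exactly one red edge each. Then $\tau(\cF)\le\nu_2(\cF)$. If, in addition, $g\ge3$ and there is no red odd cycle of length less than $g$, then
\[
\tau(\cF)\le\frac{2g}{g-1}\,\nu(\cF).
\]
\end{thm}

Families of this kind drive the bounds in~\cite{Wang,Yi}. Yi proved $\tau(\cF)\le(1+\sqrt3)\nu(\cF)$, and Wang obtained the constant $8/3$ when $\cF$ consists of all triangles with one red edge. Theorem~\ref{thm:red} gives $5/2$ provided that there is no red triangle. This is the case, for instance, when the red edges are those missed by a maximal triangle packing.

Finally, a standard example shows that allowing congestion does not make the constant $2$ any less tight.

\begin{prop}\label{prop:neg}
For every $\eps>0$ there is a graph $G$ with $\tau(G)>0$ such that, for all $k,p\ge1$,
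\[
\tau(G)\ge(2-\eps)\frac{\nu_k(G)}{k}
\qquad\text{and}\qquad
\tau(G[p])\ge(2-\eps)\nu(G[p]).
\]
Moreover, its edges can be colored so that each triangle has exactly one red edge.
\end{prop}

We stress that we do not prove Conjecture~\ref{conj:tuza} itself. In particular, in the window of radii left open in~\cite{BCDP}, our results give Tuza's inequality only with congestion $8$.

\smallskip

\paragraph{{\bf Paper organization:}}
Section~\ref{sec:red} sets up the fixed point argument and uses it to prove Theorem~\ref{thm:red}. Section~\ref{sec:general} lets the roles vary and proves Theorems~\ref{thm:hyper} and~\ref{thm:weighted}, and hence Theorem~\ref{thm:eight}. Corollary~\ref{cor:blowup} is proved in Section~\ref{sec:blowup} and Proposition~\ref{prop:neg} in Section~\ref{sec:neg}. Section~\ref{sec:final} lists some open questions.

\section{Fixed points and Theorem~\ref{thm:red}}\label{sec:red}

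Theorem~\ref{thm:red} shows the method in its simplest form, so we prove it first. We state the tools in the generality needed for Section~\ref{sec:general}.

Let $W$ be a finite set, and let $t$ and $k_v$ ($v\in W$) be positive integers. Put
\[
\Pi=\prod_{v\in W}[0,k_v]
\qquad\text{and}\qquad
Q=\Big\{q\in\Pi:\ \sum_{v\in W}\lceil q_v\rceil\le t-1\Big\}.
\]
A {\em cell} is a subset of $\Pi$ of the form $\prod_v J_v$, where each $J_v$ is either $\{a\}$ or the open interval $(a,a+1)$ for an integer $a$. The cells partition $\Pi$. A {\em face} of a cell $\sigma$ is a cell contained in its closure $\overline\sigma$, so $\sigma$ is a face of itself. The set $Q$ is a union of cells, and it contains all faces of each of its cells. If $q$ lies in the cell $\sigma$, then
\begin{equation}\label{eq:dim}
\dim\sigma=\sum_{v\in W}\big(\lceil q_v\rceil-\lfloor q_v\rfloor\big),
\end{equation}
and the set $X_\sigma=\{v\in W:q_v=k_v\}$ depends only on $\sigma$. We think of the elements of $X_\sigma$ as deleted.

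Suppose that we are given a finite set of {\em tokens}. Each token $i$ has a finite set of {\em options}, and each option $T$ of $i$ comes with a set $U_{i,T}\subseteq\Pi$ that is a union of cells and is open in $\Pi$. The option is {\em available} on a cell $\sigma$ if $\sigma\subseteq U_{i,T}$. A token is available on $\sigma$ if one of its options is. Let $R(\sigma)$ be the number of tokens available on $\sigma$.

We would like each token to choose one option, continuously in $q$. A token has to switch itself off in order to change its choice. The next lemma says that this costs only one token per dimension. Its proof is given at the end of the section.

\begin{lem}\label{lem:select}
There are continuous functions $h_{i,T}:\Pi\to[0,1]$ with the following properties.
\begin{enumerate}[(a)]
\item\label{it:a} $h_{i,T}$ vanishes outside $U_{i,T}$.
\item\label{it:b} For each token $i$ and each $q\in\Pi$, at most one option $T$ has $h_{i,T}(q)>0$.
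\item\label{it:c} For each $q\in Q$, the cell containing $q$ has a face $\sigma$ such that at least $R(\sigma)-\dim\sigma$ tokens $i$ have an option $T$ that is available on $\sigma$ and satisfies $h_{i,T}(q)=1$.
\end{enumerate}
\end{lem}

We use Brouwer's theorem in the following form.

\begin{lem}\label{lem:fixed}
Let $\lambda_v:\Pi\to[0,\infty)$, for $v\in W$, be continuous functions such that $\lambda_v(q)=0$ whenever $q_v=k_v$. Then there is a point $q\in\Pi$ such that, for all $v\in W$,
\[
q_v<k_v\qquad\text{and}\qquad\lceil q_v\rceil\le\lambda_v(q)\le\lfloor q_v\rfloor+1.
\]
\end{lem}

\begin{proof}
Parametrize a staircase in the plane by setting, for integers $a\ge0$,
\[
(\xi(y),\theta(y))=
\begin{cases}
(a,\ y-a)&\text{if }2a\le y\le2a+1,\\
(y-a-1,\ a+1)&\text{if }2a+1\le y\le2a+2.
\end{cases}
\]
Both coordinates are continuous, and $\lceil\xi(y)\rceil\le\theta(y)\le\lfloor\xi(y)\rfloor+1$. For $y$ in the box $\prod_v[0,2k_v]$, put $q(y)=(\xi(y_v))_{v\in W}\in\Pi$ and
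\[
f_v(y)=\lambda_v(q(y))-\theta(y_v).
\]
Then $f_v(y)\ge0$ if $y_v=0$, and $f_v(y)=-k_v<0$ if $y_v=2k_v$. By Brouwer's theorem, the map that sends $y$ to the point of the box nearest to $y+f(y)$ has a fixed point $y$. There $f_v(y)>0$ would force $y_v=2k_v$, and $f_v(y)<0$ would force $y_v=0$. Both are impossible, so $f(y)=0$. Thus $q=q(y)$ satisfies the two bounds on $\lambda_v(q)$. If $q_v=k_v$, the lower bound would give $k_v\le\lambda_v(q)=0$, so $q_v<k_v$.
\end{proof}

We also need the classical half-integrality of fractional matchings in graphs.

\begin{lem}\label{lem:round}
Let $\Gamma$ be a loopless multigraph with a positive integer $b_v$ at each vertex. Suppose that $x:E(\Gamma)\to[0,1]$ satisfies $\sum_{e\ni v}x_e\le b_v$ for all $v$. Then there is $m:E(\Gamma)\to\{0,1,2\}$ with $\sum_{e\ni v}m_e\le2b_v$ for all $v$ and $\sum_em_e\ge2\sum_ex_e$.
\end{lem}

\begin{proof}
Replace each vertex $v$ by two vertices $v',v''$ of capacity $b_v$, and each edge $e=uv$ by two edges $u'v''$ and $v'u''$ of weight $x_e$. The new multigraph is bipartite, so its incidence matrix is totally unimodular. Hence it has a set of at least $2\sum_ex_e$ edges that respects the capacities. Let $m_e$ be the number of copies of $e$ in this set.
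\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
We may assume that $t=\tau(\cF)\ge1$. Let $W$ be the set of blue edges, with $k_v=1$ for all $v\in W$. The tokens are the red edges. The options of a red edge $z$ are the triangles $T\in\cF$ that contain it, and
\[
U_{z,T}=\{q\in\Pi:\ q_v<1\text{ for both blue edges $v$ of $T$}\}.
\]
Let $\sigma\subseteq Q$ be a cell. The set $X_\sigma$ and the tokens available on $\sigma$ together cover $\cF$, so $|X_\sigma|+R(\sigma)\ge t$. The definition of $Q$ gives $|X_\sigma|+\dim\sigma\le t-1$. Therefore
\begin{equation}\label{eq:one}
R(\sigma)-\dim\sigma\ge1.
\end{equation}
Take the functions from Lemma~\ref{lem:select}, and let $\lambda_v$ be the sum of $2h_{z,T}$ over all pairs $(z,T)$ with $v\in T$. By property~\eqref{it:a}, Lemma~\ref{lem:fixed} applies. It gives a point $q$ with $\lceil q_v\rceil\le\lambda_v(q)\le1$ for all $v\in W$. In particular $h_{z,T}(q)\le1/2$ for all $z$ and $T$. By~\eqref{eq:one} and property~\eqref{it:c}, this means that $q\notin Q$. Hence
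\[
\sum_{v\in W}\lambda_v(q)\ge\sum_{v\in W}\lceil q_v\rceil\ge t.
\]

Form a multigraph $\Gamma$ on $W$ as follows: whenever $h_{z,T}(q)>0$, join the two blue edges of $T$ by an edge of weight $2h_{z,T}(q)$. The total weight is at least $t/2$. Lemma~\ref{lem:round}, with $b_v=1$, gives a multiset $\cP$ of at least $t$ triangles that uses each blue edge at most twice. By property~\eqref{it:b}, distinct triangles of $\cP$ have distinct red edges. Each triangle is taken at most twice, so $\nu_2(\cF)\ge t$.

For the second assertion, regard $\cP$ as a multigraph on $W$. It has maximum degree at most $2$, and each of its matchings corresponds to a set of edge-disjoint triangles. A component with $L$ edges has a matching of size at least $L/2$ unless it is an odd cycle. An odd cycle of length $L$ comes from $L$ distinct triangles. When we add their edge sets modulo $2$, the blue edges cancel. So their $L$ red edges form a graph with all degrees even. This graph decomposes into cycles, one of which is odd, and therefore $L\ge g$. The component then has a matching of size $(L-1)/2\ge\frac{g-1}{2g}L$. Summing over the components gives $\nu(\cF)\ge\frac{g-1}{2g}\,t$.
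\end{proof}

We now turn to Lemma~\ref{lem:select}. It rests on a general position fact of a kind familiar from dimension theory (compare the Eilenberg--Otto theorem on partitions~\cite{Engelking}). We include a direct proof.

\begin{lem}\label{lem:separate}
Let $P$ be a closed $j$-dimensional cube and $I$ a finite set. For each $i\in I$, let $\cT_i$ be a nonempty finite set, and let $C_{i,T}$ $(T\in\cT_i)$ be pairwise disjoint closed subsets of $P$, possibly empty. Then there are closed sets $B_{i,T}$ with $C_{i,T}\subseteq B_{i,T}\subseteq P$, pairwise disjoint for each fixed $i$, such that every point of $P$ lies in $\bigcup_TB_{i,T}$ for all but at most $j$ indices $i$.
\end{lem}

\begin{proof}
Triangulate $P$ so finely that, for each $i$, the closed star of each vertex meets at most one of the sets $C_{i,T}$. Give a vertex $u$ the label $\ell_i(u)=T$ if its star meets $C_{i,T}$, and an arbitrary label $\ell_i(u)\in\cT_i$ if it meets none of these sets. Let $\phi_u:P\to[0,1]$ be the barycentric coordinate of $u$. Choose a different prime $c_{i,u}$ for each pair $(i,u)$, and define the continuous functions
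\[
g_{i,T}(p)=\max_{u:\,\ell_i(u)=T}c_{i,u}\phi_u(p)-\max_{u:\,\ell_i(u)\ne T}c_{i,u}\phi_u(p),
\]
where an empty maximum is $0$. For fixed $i$ and $p$, at most one of the numbers $g_{i,T}(p)$ is positive. If $p\in C_{i,T}$, then every $u$ with $\phi_u(p)>0$ has $\ell_i(u)=T$, and so $g_{i,T}(p)>0$.

Call $i$ {\em tied} at $p$ if no $g_{i,T}(p)$ is positive. In that case the maximum of $c_{i,u}\phi_u(p)$ over all $u$ is attained at two different vertices. Both belong to the set of at most $j+1$ vertices with $\phi_u(p)>0$. If $j+1$ indices were tied at $p$, the corresponding $j+1$ pairs of vertices would contain a cycle, possibly of length two. We would then have distinct vertices $u_1,\dots,u_r$ and distinct indices $i_1,\dots,i_r$, with $r\ge2$ and $u_{r+1}=u_1$, such that
\[
c_{i_a,u_a}\phi_{u_a}(p)=c_{i_a,u_{a+1}}\phi_{u_{a+1}}(p)>0\qquad(1\le a\le r).
\]
Multiplying gives $\prod_ac_{i_a,u_a}=\prod_ac_{i_a,u_{a+1}}$, contrary to unique factorization. So at most $j$ indices are tied at any point.

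For $\delta>0$, consider the set of points $p$ at which $\max_Tg_{i,T}(p)>\delta$ for all but at most $j$ indices $i$. These sets are open, they grow as $\delta$ decreases, and they cover $P$. By compactness one of them equals $P$. Decreasing $\delta$ further, we may also assume that $g_{i,T}\ge\delta$ on $C_{i,T}$ for all $i$ and $T$. The sets $B_{i,T}=\{p\in P:g_{i,T}(p)\ge\delta\}$ are as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
It is enough to find compact sets $A_{i,T}\subseteq U_{i,T}$, pairwise disjoint for each fixed $i$, such that~\eqref{it:c} holds with ``$q\in A_{i,T}$'' in place of ``$h_{i,T}(q)=1$''. Indeed, we can then take
\[
h_{i,T}(q)=\max\{0,\ 1-\dist(q,A_{i,T})/\eps\}
\]
for a sufficiently small $\eps>0$, with $h_{i,T}=0$ if $A_{i,T}$ is empty.

We start with empty sets and treat the cells of $Q$ one at a time, in order of nondecreasing dimension. When we treat a cell we add only points of that cell, and we arrange that~\eqref{it:c} holds on it. If the cell is a single point, then for each available token $i$ we add the point to $A_{i,T}$ for one available option $T$.

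Now let $\sigma\subseteq Q$ be a cell of dimension $j\ge1$ with center $o$. Its boundary $\partial\sigma=\overline\sigma\setminus\sigma$ has already been treated. Let
\[
P=\{o+\tfrac12(p-o):p\in\overline\sigma\}\subseteq\sigma.
\]
We extend the sets radially from $\partial\sigma$ to the boundary of $P$ by putting
\[
A^+_{i,T}=\{o+\mu(p-o):\ p\in A_{i,T}\cap\partial\sigma,\ \tfrac12\le\mu\le1\}.
\]
These sets are compact, and they are pairwise disjoint for fixed $i$. If $A^+_{i,T}$ is nonempty, then the open set $U_{i,T}$ meets $\partial\sigma$, so it meets $\sigma$ and therefore contains $\sigma$. Thus only options available on $\sigma$ occur, and $A^+_{i,T}\subseteq U_{i,T}$.

Apply Lemma~\ref{lem:separate} to $P$, to the tokens and options available on $\sigma$, and to the sets $C_{i,T}=A^+_{i,T}\cap P$. For each such option, replace $A_{i,T}$ by $A_{i,T}\cup A^+_{i,T}\cup B_{i,T}$. The new set is compact and lies in $U_{i,T}$. It agrees with the old set outside $\sigma$, with $A^+_{i,T}$ on $\sigma\setminus P$, and with $B_{i,T}$ on $P$. So disjointness is preserved.

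If $q\in P$, then~\eqref{it:c} holds with the face $\sigma$ itself, by Lemma~\ref{lem:separate}. If $q\in\sigma\setminus P$, then $q=o+\mu(p-o)$ for some $p\in\partial\sigma$ and $\frac12<\mu<1$. Every set $A_{i,T}$ that contains $p$ now contains $q$. The face that works for $p$ is a face of $\sigma$, so it also works for $q$.
\end{proof}

\section{General graphs. Proof of Theorems~\ref{thm:hyper} and~\ref{thm:weighted}}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $t$ be the minimum in the statement, rounded up to an integer. We may assume that $t\ge1$. The minimum is an integer multiple of $1/3$, so it is at least $t-2/3$. Consequently
\begin{equation}\label{eq:hyp}
\sum_{v\in N(X)}(k_v-1)\ \ge\ \frac32\big(t-k(X)\big)-1\qquad\text{for every }X\subseteq V.
\end{equation}

We use the setting of Section~\ref{sec:red} with $W=V$. The tokens are the pairs $i=(z,\rho)$ with $z\in V$ and $\rho\in\{1,\dots,k_z-1\}$, and we call $z$ the {\em owner} of $i$. The options of $i$ are the triples $T\in\cH$ that contain $z$, and
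\[
U_{i,T}=\{q\in\Pi:\ q_z<\rho,\text{ and }q_v<k_v\text{ for all }v\in T\}.
\]
This set is open in $\Pi$ and is a union of cells. Observe that, if $q_z<k_z$, then
\begin{equation}\label{eq:owned}
\text{exactly $k_z-1-\lfloor q_z\rfloor$ tokens $(z,\rho)$ satisfy $q_z<\rho$.}
\end{equation}
So the coordinate $q_z$ divides the $k_z$ units of $z$ into two parts. One part is set aside for the tokens in~\eqref{eq:owned}. The other $\lfloor q_z\rfloor+1$ units will serve the tokens of other owners.

The following claim takes the place of~\eqref{eq:one}.

\begin{claim}\label{claim:count}
Every cell $\sigma\subseteq Q$ satisfies $R(\sigma)-\dim\sigma\ge\frac12\big(t-k(X_\sigma)\big)$.
\end{claim}

To see this, let $q\in\sigma$, and write $X=X_\sigma$ and $s=t-k(X)$. A token $(z,\rho)$ is available on $\sigma$ exactly when $z\in N(X)$ and $q_z<\rho$. Since $N(X)$ is disjoint from $X$, we obtain from~\eqref{eq:owned} that
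\[
R(\sigma)=\sum_{z\in N(X)}\big(k_z-1-\lfloor q_z\rfloor\big)\ \ge\ \sum_{z\in N(X)}(k_z-1)-\sum_{v\notin X}\lfloor q_v\rfloor.
\]
As $q\in Q$, we have $\sum_{v\notin X}\lceil q_v\rceil\le s-1$. Hence, by~\eqref{eq:dim} and~\eqref{eq:hyp},
\[
R(\sigma)-\dim\sigma\ \ge\ \sum_{z\in N(X)}(k_z-1)-\sum_{v\notin X}\lceil q_v\rceil\ \ge\ \Big(\frac{3s}2-1\Big)-(s-1)=\frac s2.
\]
This proves Claim~\ref{claim:count}.

Take the functions $h_{i,T}$ from Lemma~\ref{lem:select}. The {\em load} of $v\in V$ counts the uses of $v$ by tokens of other owners:
\[
\lambda_v(q)=\sum_{\substack{i=(z,\rho)\\ z\ne v}}\ \sum_{\substack{T\in\cH\\ z,v\in T}}h_{i,T}(q).
\]
By property~\eqref{it:a}, we have $\lambda_v(q)=0$ when $q_v=k_v$. Lemma~\ref{lem:fixed} therefore gives a point $q$, which we fix from now on, such that
\begin{equation}\label{eq:fixed}
q_v<k_v\qquad\text{and}\qquad\lceil q_v\rceil\le\lambda_v(q)\le\lfloor q_v\rfloor+1\qquad\text{for all }v\in V.
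\end{equation}
This time $q$ may lie in $Q$, but the total load is large in either case.

\begin{claim}\label{claim:load}
$\sum_{v\in V}\lambda_v(q)\ge t$.
\end{claim}

If $q\notin Q$, then $\sum_v\lceil q_v\rceil\ge t$ and the claim follows from~\eqref{eq:fixed}. Suppose that $q\in Q$. Let $\sigma\subseteq Q$ be the face given by property~\eqref{it:c}, and put $X=X_\sigma$. If $v\in X$, then $q_v>k_v-1$, because $\sigma$ is a face of the cell containing $q$. So $\lambda_v(q)\ge k_v$ by~\eqref{eq:fixed}, and
\[
\sum_{v\in X}\lambda_v(q)\ge k(X).
\]
By property~\eqref{it:c} and Claim~\ref{claim:count}, at least $(t-k(X))/2$ tokens $i$ have an option $T$ that is available on $\sigma$ and satisfies $h_{i,T}(q)=1$. Such a triple $T$ is disjoint from $X$. Thus each of these tokens adds $1$ to the loads of two elements outside $X$, and
\[
\sum_{v\notin X}\lambda_v(q)\ge t-k(X).
\]
Adding the last two inequalities proves Claim~\ref{claim:load}.

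We can now build the packing. Call a token $i=(z,\rho)$ {\em active} if $h_{i,T}(q)>0$ for some $T$. By property~\eqref{it:b} this triple is unique, and we denote it by $T_i$. Let $\Gamma$ be the multigraph on $V$ that has, for each active token $i=(z,\rho)$, an edge $T_i\setminus\{z\}$ of weight $x_i=h_{i,T_i}(q)\le1$. The total weight at $v$ is $\lambda_v(q)\le\lfloor q_v\rfloor+1$. Apply Lemma~\ref{lem:round} with $b_v=\lfloor q_v\rfloor+1$, and take $m_i\in\{0,1,2\}$ copies of $T_i$ for each active token $i$. By Claim~\ref{claim:load}, the number of triples taken is
\[
\sum_im_i\ \ge\ 2\sum_ix_i=\sum_{v\in V}\lambda_v(q)\ \ge\ t.
\]
Fix $v\in V$. The tokens of other owners contribute at most $2b_v$ triples that contain $v$. By property~\eqref{it:a} and~\eqref{eq:owned}, the element $v$ owns at most $k_v-1-\lfloor q_v\rfloor=k_v-b_v$ active tokens, and each of them contributes at most two triples. So $v$ is used at most $2k_v$ times. Hence $\nu_{2k}(\cH)\ge t$, as required.
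\end{proof}

The graph enters only in the last step, through the bipartition argument that Krivelevich~\cite{krivelevich} used for the fractional inequality.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Write $w=2k$, so that $k_e\ge4$ for all edges $e$. Let $\cH$ be the $3$-graph of triangles of $G$, and let $X\subseteq E(G)$. Color the vertices of $G$ with two colors, independently and uniformly at random. Every triangle that avoids $X$ has a monochromatic edge, and this edge lies in $N(X)$. So $X$ and the monochromatic edges of $N(X)$ form a triangle cover. Taking the expectation of its $k$-weight, we get
\[
\frac{\tau_w(G)}2\ \le\ k(X)+\frac12\sum_{e\in N(X)}k_e\ \le\ k(X)+\frac23\sum_{e\in N(X)}(k_e-1),
\]
where the second inequality uses $k_e\ge4$. This holds for every $X$, so Theorem~\ref{thm:hyper} gives $\nu_w(G)\ge\tau_w(G)/2$.
\end{proof}

\begin{remark}
The same proof applies to any family of triangles of $G$. So Theorems~\ref{thm:eight} and~\ref{thm:weighted} also hold in the setting of the generalization of Conjecture~\ref{conj:tuza} to $3$-uniform hypergraphs proposed by Aharoni and Zerbib~\cite{AZ}.
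\end{remark}

\section{Blowups. Proof of Corollary~\ref{cor:blowup}}\label{sec:blowup}

\begin{proof}
Since $G[64p]=(G[p])[64]$, it suffices to treat $G[64]$. Every triangle of $G[64]$ lies above a triangle of $G$. The edges above a minimum cover of $G$ therefore form a cover, and
\begin{equation}\label{eq:taublow}
\tau(G[64])\le64^2\,\tau(G)=4096\,\tau(G).
\end{equation}
By Theorem~\ref{thm:eight} there is a multiset $\cP$ of $4\tau(G)$ triangles of $G$ that uses each edge at most $8$ times. We regard repeated triangles as different members of $\cP$, and we will lift each member to $512$ triangles of $G[64]$.

Let $\bF$ be the field with $8$ elements, and index the copies of each vertex by $\bF^2$. There are nine linear forms on $\bF^2$ of which any two are linearly independent. For a vertex $u$, consider the graph on the neighbors of $u$ in which $v$ and $v'$ are joined when $uvv'\in\cP$. It has maximum degree at most $8$, so we can color it properly with the nine forms. Let $f_{uv}$ be the form given to $v$. Next, for each edge $e$ of $G$, give distinct labels $c(e,T)\in\bF$ to the members $T\in\cP$ that contain $e$.

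Let $T\in\cP$ have vertices $u,v,z$. Let $S_T$ consist of the triangles $(x_u,x_v,x_z)\in(\bF^2)^3$ above $T$ that satisfy
\begin{equation}\label{eq:lift}
f_{ab}(x_a)+f_{ba}(x_b)=c(ab,T)\qquad\text{for each of the three edges $ab$ of $T$.}
\end{equation}
The two forms used at each vertex of $T$ are independent, so the six values $f_{ab}(x_a)$ are coordinates on $(\bF^2)^3$. The three equations involve disjoint pairs of these coordinates, and hence $|S_T|=8^3=512$. Also, $x_u$ and $x_v$ determine $f_{zu}(x_z)$ and $f_{zv}(x_z)$, and so they determine $x_z$. By symmetry, the triangles in $S_T$ are edge-disjoint.

If two members $T,T'$ of $\cP$ share an edge $ab$, then $c(ab,T)\ne c(ab,T')$. By~\eqref{eq:lift}, the families $S_T$ and $S_{T'}$ then use different edges above $ab$. It follows that
\[
\nu(G[64])\ge512\cdot4\tau(G)=2048\,\tau(G),
\]
and comparing this with~\eqref{eq:taublow} completes the proof.
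\end{proof}

\section{Negative results. Proof of Proposition~\ref{prop:neg}}\label{sec:neg}

The example below is well known; see Haxell, Kostochka and Thomass\'e~\cite{HKT}.

\begin{proof}
We may assume that $\eps<1$. By a theorem of Erd\H{o}s~\cite{Erdos}, for some $n$ there is a triangle-free graph $F$ on $n$ vertices with independence number at most $\eps n/2$. Obtain $G$ by joining a new vertex to all vertices of $F$. Color the edges of $F$ red and the $n$ new edges blue. Each triangle has one red and two blue edges, so $\nu_k(G)\le kn/2$ and $\nu(G[p])\le p^2n/2$.

A red edge lies in only one triangle, so in a cover it can be replaced by a blue edge of that triangle. A cover by blue edges corresponds to a vertex cover of $F$. Hence $\tau(G)\ge(1-\eps/2)n$. Finally, let $C$ be a cover of $G[p]$ and choose one copy of each vertex at random. The chosen vertices span a copy of $G$, which contains at least $\tau(G)$ edges of $C$, and it contains $|C|/p^2$ of them on average. So $\tau(G[p])\ge p^2\tau(G)$, and both inequalities follow.
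\end{proof}

\begin{remark}\label{rem:fano}
The proof of $\tau\le\nu_2$ in Theorem~\ref{thm:red} works for any $3$-graph in which each triple has exactly one red element. If the $3$-graph is tripartite and one class is red, then the multigraph $\Gamma$ is bipartite and we recover Aharoni's theorem $\tau\le2\nu$~\cite{A01}. In general, however, the congestion cannot be removed. Delete one line from the Fano plane and color its three points red. Each of the six remaining lines has one red point, and these lines have $\tau=3$ and $\nu=1$.
\end{remark}

\section{Concluding remarks}\label{sec:final}

The number $8$ has two sources. A factor $2$ comes from Lemma~\ref{lem:round}. The condition $k_v\ge4$ arises because each element keeps one unit in reserve for the tokens of other owners, so that Theorem~\ref{thm:hyper} has $k_v-1$ in place of $k_v$. With $k_v=3$ the same proof gives $\tau(G)\le\frac94\cdot\nu_6(G)/6$. Theorem~\ref{thm:red} needs no reserve, which suggests the following question.

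\begin{question}
Does every graph satisfy $\tau(G)\le\nu_2(G)$? That is, does Tuza's conjecture hold for half-integral packings?
\end{question}

A positive answer is implied by Conjecture~\ref{conj:tuza}. By Remark~\ref{rem:fano}, the further step from congestion $2$ to congestion $1$ cannot be carried out for $3$-graphs in general.

When some weights are odd, the odd cycles of the multigraph $\Gamma$ obstruct our rounding, however large the weights are.

\begin{question}
Is there a constant $w_0$ such that $\tau_w(G)\le2\nu_w(G)$ whenever all weights are at least $w_0$?
\end{question}

Lastly, the covers in~\cite{CKSU} can be computed efficiently, whereas our packing comes from a fixed point theorem.

\begin{question}
Can one find, in polynomial time, $4\tau(G)$ triangles of $G$ that use each edge at most $8$ times?
\end{question}

\begin{thebibliography}{99}

\bibitem{A01} R.~Aharoni, Ryser's conjecture for tripartite 3-graphs, {\em Combinatorica} 21 (2001), 1--4.

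\bibitem{ABBSZ} R.~Aharoni, E.~Berger, J.~Briggs, E.~Segal-Halevi and S.~Zerbib, Fractionally balanced hypergraphs and rainbow KKM theorems, arXiv:2011.01053.

\bibitem{AH} R.~Aharoni and P.~Haxell, Hall's theorem for hypergraphs, {\em J. Graph Theory} 35 (2000), 83--88.

\bibitem{AHJ} R.~Aharoni, R.~Holzman and Z.~Jiang, Rainbow fractional matchings, {\em Combinatorica} 39 (2019), 1191--1202.

\bibitem{AZ} R.~Aharoni and S.~Zerbib, A generalization of Tuza's conjecture, {\em J. Graph Theory} 94 (2020), 445--462.

\bibitem{BK} J.~D.~Baron and J.~Kahn, Tuza's conjecture is asymptotically tight for dense graphs, {\em Combin. Probab. Comput.} 25 (2016), 645--667.

\bibitem{BCD} P.~Bennett, R.~Cushman and A.~Dudek, Closing the random graph gap in Tuza's conjecture through the online triangle packing process, {\em SIAM J. Discrete Math.} 35 (2021), 2145--2169.

\bibitem{BCDP} P.~Bennett, R.~Cushman, A.~Dudek and X.~P\'erez-Gim\'enez, Almost-perfect packings and Tuza's conjecture in the random geometric graph, arXiv preprint, June 2026.

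\bibitem{CKSU} P.~Chalermsook, S.~Khuller, P.~Sukprasert and S.~Uniyal, Multi-transversals for triangles and the Tuza's conjecture, in {\em Proc. SODA 2020}; arXiv:2001.00257.

\bibitem{CDMMS} G.~Chapuy, M.~DeVos, J.~McDonald, B.~Mohar and D.~Scheide, Packing triangles in weighted graphs, {\em SIAM J. Discrete Math.} 28 (2014), 226--239.

\bibitem{Engelking} R.~Engelking, {\em Dimension Theory}, North-Holland, 1978.

\bibitem{Erdos} P.~Erd\H{o}s, Graph theory and probability, {\em Canad. J. Math.} 11 (1959), 34--38.

\bibitem{haxell} P.~E.~Haxell, Packing and covering triangles in graphs, {\em Discrete Math.} 195 (1999), 251--254.

\bibitem{HKT} P.~Haxell, A.~Kostochka and S.~Thomass\'e, Packing and covering triangles in $K_4$-free planar graphs, {\em Graphs Combin.} 28 (2012), 653--662.

\bibitem{HR} P.~E.~Haxell and V.~R\"odl, Integer and fractional packings in dense graphs, {\em Combinatorica} 21 (2001), 13--38.

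\bibitem{K96} J.~Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, {\em Random Structures Algorithms} 8 (1996), 149--157.

\bibitem{KP} J.~Kahn and J.~Park, Tuza's conjecture for random graphs, {\em Random Structures Algorithms} 61 (2022), 235--249.

\bibitem{krivelevich} M.~Krivelevich, On a conjecture of Tuza about packing and covering of triangles, {\em Discrete Math.} 142 (1995), 281--286.

\bibitem{SL} M.-H.~Shih and S.-N.~Lee, Combinatorial formulae for multiple set-valued labellings, {\em Math. Ann.} 296 (1993), 35--61.

\bibitem{tuza} Zs.~Tuza, A conjecture on triangles of graphs, {\em Graphs Combin.} 6 (1990), 373--380.

\bibitem{Vuong} Nguyen Minh Vuong, A third of the way from 3 to 2: An improved upper bound for Tuza's conjecture, arXiv:2612.12882.

\bibitem{Wang} S.~Wang, A bound below 2.8 for Tuza's conjecture, arXiv:2609.13831.

\bibitem{Yi} L.~Yi, An improved upper bound for Tuza's conjecture via 2-colorable triangle families, arXiv:2608.23010.

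\end{thebibliography}

\end{document}
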